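\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.7cm]{geometry}
\newtheorem{prop}{Proposition}[section]
\newtheorem{theo}[prop]{Theorem}
\newtheorem{lem}[prop]{Lemma}
\theoremstyle{definition}
\newtheorem{rem}[prop]{Remark}
\numberwithin{equation}{section}
\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\Hess}{Hess}
\DeclareMathOperator{\Vol}{Vol}
\DeclareMathOperator{\FP}{FP}
\DeclareMathOperator{\arsinh}{arsinh}
\DeclareMathOperator{\re}{Re}
\newcommand{\rr}{\mathbb R}
\newcommand{\cV}{\mathcal V}
\newcommand{\cI}{\mathcal I}
\newcommand{\cE}{\mathcal E}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cD}{\mathcal D}
\newcommand{\la}{\lambda}
\newcommand{\hh}{\hat h}

\title[Minima and saddles of the renormalized volume]{Local minima and saddles of the renormalized volume at Fuchsian-Einstein metrics}
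\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We study the renormalized volume of asymptotically hyperbolic Einstein metrics near the warped product $dt^2+\cosh^2(t)\gamma$, where $\gamma$ is a closed Einstein metric of negative Ricci curvature and even dimension $n\geq4$. We compute the Hessian in closed form for every $n$. For a natural normalization, it is positive definite exactly when $4$ divides $n$ and the Einstein operator of $\gamma$ is larger than $n-2$. The warped product is then a strict local minimum. Hyperbolic metrics satisfy the corresponding non-strict inequality. We prove that those with an embedded totally geodesic hypersurface give saddles, in every even dimension $n\geq 4$ and for every normalization. For $n=4$ the volume decreases only at fourth order.
\end{abstract}
\maketitle

\section{Introduction}

The renormalized volume attaches a finite number to an asymptotically hyperbolic Einstein (AHE) manifold. In odd dimension this number depends on a metric in the conformal class at infinity. Once a rule for choosing that metric is fixed, it becomes a function of the conformal structure of the boundary. Its simplest critical points are warped products over closed Einstein manifolds, and the purpose of this paper is to decide when they are local minima.

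\subsection{Dimension $n+1=3$}
For quasifuchsian $3$-manifolds one chooses constant curvature metrics at infinity. If one end is kept fixed, the Fuchsian metric is a critical point with positive Hessian, by Krasnov-Schlenker \cite{KS}. It minimizes among almost-Fuchsian metrics by Ciobotaru-Moroianu \cite{CM}, and among all quasifuchsian metrics by Bridgeman-Brock-Bromberg \cite{BBB}.

\subsection{Dimension $n+1$ odd}
Let $n=2m\geq4$, and let $(N,\gamma)$ be a closed connected $n$-manifold with $\Ric_\gamma=-(n-1)\gamma$. The \emph{Fuchsian-Einstein} metric on $M=\rr\times N$ is
\[g^0=dt^2+\cosh^2(t)\gamma .\]
Let $L=\nabla^*\nabla-2\mathring R$ be the Einstein operator of $\gamma$ on trace-free, divergence-free (TT) tensors, and $\mu_1$ its lowest eigenvalue. We assume throughout that $\mu_1>-n$. Every pair $(h_+,h_-)$ of metrics close to $\gamma$ is then the conformal infinity of an AHE metric $g$ close to $g^0$ (Proposition \ref{fill}).

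A representative $h$ of the conformal infinity determines a function $x$ such that $g=x^{-2}(dx^2+h_x)$ near infinity, with $h_0=h$. The renormalized volume $\Vol_R(g;h)$ is the finite part of $\Vol(\{x>\varepsilon\})$ as $\varepsilon\to0$. Let $v_n(h)$ be the coefficient of $x^n$ in ${\rm dvol}_{h_x}/{\rm dvol}_h$. The integral $\cI(h)=\int_Nv_n(h)\,{\rm dvol}_h$ is conformally invariant, and the derivative of $\Vol_R(g;e^{2s\omega}h)$ at $s=0$ is $\int v_n(h)\,\omega\,{\rm dvol}_h$. Following Guillarmou-Moroianu-Schlenker \cite{GMS}, we use representatives with $v_n$ constant. We put $v=v_n(\gamma)=2^{-n}\binom nm$ and $\cI_0=\cI(\gamma)$.

A scale has to be chosen too. Let $\cV(h_+,h_-)$ be the renormalized volume for the representatives near $\gamma/4$ with $v_n=\binom nm$. This is the scale at which all Fuchsian-Einstein metrics have renormalized volume zero. Fixing another value of $v_n$, or fixing the volume of each end, gives a function
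\[\cV_\Upsilon(h_+,h_-)=\cV(h_+,h_-)+\Upsilon(\cI(h_+))+\Upsilon(\cI(h_-)),\qquad \kappa:=\Upsilon'(\cI_0).\]
We allow any smooth $\Upsilon$. The Hessian computation in \cite{GMS} keeps the volume equal to that of $\gamma$. This is $\Upsilon(I)=I(\log2-\frac1n\log(I/\cI_0))$, for which $\kappa=\log2-\frac1n$.

It is proved in \cite[Theorem 1.5]{GMS} that the Hessian at $(\gamma,\gamma)$ is positive if $n=4$, $\mu_1>2$, and $\gamma$ has non-positive sectional curvature. The restriction to $n=4$ comes from a local term in the first variation, which is not known explicitly in general. Our first result covers all even dimensions, and passes from the Hessian to the function itself.

\begin{theo}\label{main}
The point $(\gamma,\gamma)$ is critical for $\cV_\Upsilon$, and the following hold.
\begin{enumerate}
\item \textbf{Hessian}: For TT tensors $k_\pm$, put $k_e=\frac12(k_++k_-)$ and $k_o=\frac12(k_+-k_-)$. The second derivative of $\cV_\Upsilon(\gamma+sk_+,\gamma+sk_-)$ at $s=0$ is
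\[\tfrac v2\big(\langle q(L)k_e,k_e\rangle+\langle(q+b)(L)k_o,k_o\rangle\big),\]
where $b>0$ and $q$ are the explicit functions \eqref{defb} and \eqref{defq}.
\item \textbf{Local minima}: Assume that $4\mid n$, $0\leq\kappa\leq\log2-\frac1n$ and $\mu_1>n-2$. There is $c>0$ such that, for TT tensors $k_\pm$ in a $C^\infty$ neighbourhood of $0$,
\[\cV_\Upsilon(\gamma+k_+,\gamma+k_-)-\cV_\Upsilon(\gamma,\gamma)\geq c\big(\|k_+\|^2_{H^m}+\|k_-\|_{H^m}^2\big).\]
Hence $(\gamma,\gamma)$ is a strict local minimum among pairs of conformal structures.
\item \textbf{One end fixed}: For the same $n$ and $\kappa$, the function $\cV_\Upsilon(\gamma,\cdot)$ has a strict local minimum at $\gamma$ as soon as $\mu_1\geq n-2$. This applies to every closed hyperbolic manifold.
\item \textbf{Sharpness}: If $n\equiv2\pmod4$, the Hessian has infinite index for every $\kappa$. If $\kappa=0$, every nonzero eigenvalue of $L$ below $n-2$ gives a negative direction. The Hessian of $\cV$ is positive definite if and only if $4\mid n$ and $\mu_1>n-2$.
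\end{enumerate}
\end{theo}

Part (2) applies to all compact complex hyperbolic manifolds of real dimension $8,12,16,\dots$ (Remark \ref{ball}). For real hyperbolic metrics, the Weitzenb\"ock formula gives $\mu_1\geq n-2$, and the eigenspace for $n-2$ consists of the trace-free Codazzi tensors \cite[Chapter 12.H]{Be}. We will see that $q(n-2)=0$, so the Hessian degenerates along such tensors. The dimension $3$ picture suggests that $g^0$ should be a local minimum nevertheless. This is false, already for $n=4$.

\begin{theo}\label{saddle}
Let $(N,\gamma)$ be a closed hyperbolic manifold of even dimension $n\geq4$ which contains a closed embedded totally geodesic hypersurface.
\begin{enumerate}\setcounter{enumi}{4}
\item \textbf{Saddles}: For every $\Upsilon$, the function $\cV_\Upsilon$ takes values larger than $\cV_\Upsilon(\gamma,\gamma)$, and values smaller than it, in every $C^\infty$ neighbourhood of $(\gamma,\gamma)$.
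\end{enumerate}
\end{theo}

Such manifolds exist in all dimensions \cite{Mi}. So the hypothesis $\mu_1>n-2$ in part (2), and in \cite{GMS}, cannot be relaxed to $\mu_1\geq n-2$, even for metrics of constant negative curvature. We do not decide every case with $\mu_1=n-2$: Propositions \ref{cubic} and \ref{quartic} say exactly which Codazzi tensors we can handle.

\subsection{Related work}
The reduction of the linearized equation to a hypergeometric equation is taken from \cite{GMS}. The Hessian within a conformal class is computed in \cite{GMS,CFG}. The Hessian of $\cI$, which is the polynomial $p$ below up to a constant, is due to Matsumoto \cite{Ma}. We avoid the unknown local term by integrating the constraint equations over $N$. Gong-Kim-Wei \cite{GKW} use one of these equations in a similar way, for integrals of local volume coefficients and $Q$-curvatures. The deformations in Theorem \ref{saddle} come from the bending construction of Johnson-Millson \cite{JM}; see \cite{BF} for the link with Codazzi tensors. Wang-Zhu \cite{WZ} use the same tensors to produce second order saddles of the volume entropy.

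\section{Deformations of Fuchsian-Einstein metrics}

\subsection{The Einstein equation}
Put $f=\cosh t$, $\tau=\tanh t$ and $u=1-\tau^2=f^{-2}$. A prime denotes $\partial_\tau$. Let $c_i=4^{-i}\binom{2i}i$ be the constant term of $f^{2i}$, so that $v=c_m$. We identify symmetric tensors with endomorphisms, write $\sigma_i$ for the elementary symmetric functions, and take $\Delta\geq0$.

For $g=dt^2+f^2\hh_\tau$, let $S=\frac12\hh^{-1}\hh'$. The shape operator of the level sets of $t$ is $\tau+uS$, and $\Ric_g=-ng$ becomes
\begin{equation}\label{ein}
\begin{gathered}
\tr S'+\tr S^2=0,\qquad \dv S=d\tr S,\\
u\big(S'+(\tr S)S\big)+(n-2)\tau S+\tau\tr S=\Ric_{\hh}+n-1 .
\end{gathered}
\end{equation}
If $\phi$ is TT and $L\phi=\mu\phi$, then $\gamma+sy(\tau)\phi$ solves \eqref{ein} to first order when
\begin{equation}\label{ode}
uy''+(n-2)\tau y'=\mu y .
\end{equation}
For such $y$ and any function $F$ of $\tau$,
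\begin{equation}\label{green}
\tfrac d{dt}\big(f^nuy'F\big)=f^{n-2}\big(\mu yF+uy'F'\big).
\end{equation}

\subsection{Einstein fillings}
The next statement is the usual perturbation theory, with the dependence on the boundary data made explicit. The threshold $-n$ appears in Kr\"oncke's stability theorem \cite{Kr}.

\begin{prop}\label{fill}
Fix $\delta\in(m-\frac12,m)$ and $k\in\mathbb N$. For $l$ large, every pair $h=(h_+,h_-)$ of smooth metrics $C^l$-close to $\gamma$ is the conformal infinity of an AHE metric $g$ near $g^0$, locally unique up to diffeomorphism. In normal coordinates issued from either end, $g=dt^2+f^2\hh_\tau$ on $\{t\geq-1\}$, with $\hh_1=h_\pm$.

As $t\to\infty$, $\hh$ is a polynomial of degree $m-1$ in $u$ up to $O(u^\delta)$, and $\det(\gamma^{-1}\hh)$ is a polynomial of degree $m$ up to $O(u^{\delta+1})$. These expansions can be differentiated twice in $t$ and $k$ times in $h$. The functions $\cV_\Upsilon$ are of class $C^k$ for the $C^l$ topology.
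\end{prop}

\begin{proof}
We first check that the Einstein operator of $g^0$ has no $L^2$ kernel. An element $r$ of the kernel is TT and $O(u^\delta)$ \cite{Lee}. Choose a vector field $V$, decaying as $t\to+\infty$, such that $r-\mathcal L_Vg^0=f^2\dot h_\tau$ is tangent to $N$. The first two equations of \eqref{ein}, linearized, show that $\dot h_\tau$ is TT on $N$. The tangential part of $\mathcal L_Vg^0$ is orthogonal to TT tensors, so $\dot h=O(u^\delta)$ at both ends. The components of $\dot h$ solve \eqref{ode}. They vanish, since $\mu>-n$ and the positive solution $u^m$ for $\mu=-n$ is the ground state.

Thus $r=\mathcal L_Vg^0$. A Killing field on an end has the form $\eta\partial_t+X-\tau\nabla\eta$, with $X$ Killing on $N$ and $\nabla^2\eta=\eta\gamma$, so it is zero. It follows that $V$ decays at both ends. The TT condition gives $(\nabla^*\nabla+n)V=0$, hence $r=0$.

Modify $g^0$ near each end into a metric $\bar g(h)$ for which $\hh$ is the Fefferman-Graham polynomial of $h_\pm$, of degree $m-1$ in $u$ \cite{FG}. It is Einstein up to $O(u^m)$. By Biquard \cite{Bi} and Lee \cite{Lee}, the absence of $L^2$ kernel allows one to apply the implicit function theorem in H\"older spaces with weight $u^\delta$. This gives a locally unique Einstein metric $g=\bar g(h)+O(u^\delta)$, depending smoothly on $h$, at the cost of a fixed number of derivatives. For smooth $h$ it is polyhomogeneous \cite{CDLS}.

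The $t$-lines are geodesics of $\bar g(h)$ near infinity, and their Jacobi operator is invertible on fields of size $O(u^\delta)$ on a half-line. They therefore deform to unit speed geodesics of $g$ at distance $O(u^\delta)$, with $C^k$ dependence on $h$ if $l$ is large. By the Gauss lemma these geodesics define normal coordinates, which gives the expansion of $\hh$. Integrating twice the identity $(\log\det\hh)''=-2\tr S^2$ gives that of the determinant. Hence $\Vol_R$ is $C^k$.

Finally, $v_n(e^{2\omega}h)$ involves only two derivatives of $\omega$ \cite[Theorem 1.4]{Gr}, and its linearization at $\gamma$ is $-v(\Delta+n)$ \cite[Section 4]{GMS}. So the representative with $v_n=\binom nm$ depends smoothly on $h$ in H\"older spaces.
\end{proof}

Let $h^s_\pm$ be smooth families of metrics with $h^0_\pm=\gamma$. A \emph{formal solution of order $k$} is a family $\hh^s_\tau$, $\tau\in[-1,1]$, equal to $\gamma$ at $s=0$ and polyhomogeneous at $\tau=\pm1$, which solves \eqref{ein} and has boundary values $h^s_\pm$ modulo $s^k$. The true filling agrees with it modulo $s^k$ after a diffeomorphism. Indeed, the first Taylor coefficient of their difference is a decaying solution of the linearized equation, hence a Lie derivative.

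\subsection{A formula for the renormalized volume}
For each end define
\[A(\tau)=\Vol(\hh_\tau)-\Vol(\gamma),\qquad \cE(\tau)=\int_N\big({\rm Scal}_{\hh_\tau}+(n-1)(n-2)\big){\rm dvol}_{\hh_\tau}+2(n-1)\Vol(\gamma).\]
Integrating over $N$ the first equation of \eqref{ein} and the trace of the last one, we get
\begin{equation}\label{AE}
A''=2\int_N\sigma_2(S)\,{\rm dvol}_{\hh},\qquad uA''+2(n-1)(\tau A'-A)=\cE .
\end{equation}
We write $F_i$ for the coefficient of $u^i$ in the expansion of a function $F$ at $\tau=1$. We write $\FP$ for the constant term of an expansion in $T$ and $e^{2T}$ as $T\to\infty$. We will often use that
\begin{equation}\label{FP}
\FP\int_0^Tu^{-i}\,dt=0\quad(i\geq0),\qquad \FP\big[\tau u^{-i}\big]_{t=T}=0\quad(i\geq1).
\end{equation}

\begin{lem}\label{formula}
Suppose that $h^s_\pm$ admits a formal solution of order $k\geq2$, and that $v_n(h^s_\pm)=v+O(s^k)$. Then
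\[\cV(h^s_+,h^s_-)=\frac1n\sum_\pm\big(\cQ_\pm+\cI(h^s_\pm)-\cI_0\big)+O(s^{k+2}),\]
where, for each end,
\begin{equation}\label{defQ}
\cQ=\frac v2\sum_{i<m}\frac{\cE_i}{c_i(n-1-i)}-\frac12\FP\int_0^Tf^{n-2}(\cE+uA'')\,dt .
\end{equation}
Moreover $-2n(\cI-\cI_0)$ is the coefficient of $T$ in the last integral.
\end{lem}

\begin{proof}
Consider the hypersurfaces $\{t=0\}$ of the two systems of normal coordinates. They are at distance $O(s^k)$, their second fundamental forms ${\rm II}$ are $O(s)$, and their total mean curvatures, towards their own ends, are $A'_\pm(0)$. A normal displacement $\eta$ changes the total mean curvature by $\int(n+2\sigma_2({\rm II}))\eta+O(\|\eta\|_{C^2}^2)$. So the signed volume between them is $\frac1n(A_+'(0)+A_-'(0))+O(s^{k+2})$. Since $x=e^{-t}$ corresponds to $h_\pm/4$,
\[\Vol_R(g;h/4)=\sum_\pm\Big(\FP\int_0^Tf^nA\,dt+\tfrac1nA'(0)\Big)+O(s^{k+2}).\]
The function $\omega\mapsto\Vol_R(g;e^{2\omega}h/4)-\frac vn\sum_\pm\Vol(e^{2\omega}h_\pm)$ has a critical point at some $\omega=O(s^k)$, with critical value $\cV-\frac1n\sum_\pm\cI(h_\pm)$. Its value at $\omega=0$ differs from this by $O(s^{2k})$. We obtain the stated formula with
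\[\cQ=n\FP\int_0^Tf^nA\,dt+A'(0)-vA_0 .\]

By \eqref{AE},
\[nf^nA=\tfrac d{dt}\big[f^n(uA'+\tau A)\big]-\tfrac12f^{n-2}(\cE+uA'').\]
This proves the last assertion, because $\cI-\cI_0$ is the constant term of $f^nA$. The bracket equals $A'(0)$ at $t=0$. It can be written $\tau u^{-m}(A-2u\partial_uA)$, so its finite part is $-(n-1)A_m$.

Put $D_i=(2i+2)A_{i+1}-(2i-1)A_i$. Comparing coefficients in \eqref{AE} gives
\begin{equation}\label{coef}
(uA'')_i=2iD_i,\qquad \cE_i=-2(n-1-i)D_i\qquad(i<m).
\end{equation}
The sum $\sum_{i<m}D_i/c_i$ telescopes to $(n-1)A_m/v+A_0$, and \eqref{defQ} follows.
\end{proof}

\section{The Hessian at the Fuchsian-Einstein metric}

Let $\la_j=j(n-1-j)$ and $P_k(\mu)=\prod_{0\leq i<k}(\mu-\la_i)$. We write $\mu>-n$ as $\mu=\la_j$, with $j\in(-1,m-\frac12]$ or $j\in m-\frac12+i\rr_+$. For a function $F$ of $\mu$ we put $F[j]=F(\la_j)$. Thus $P_k[j]=(-j)_k(j+1-n)_k$, in terms of rising factorials. With $\psi=\Gamma'/\Gamma$, define
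\begin{gather}
b=\frac{\Gamma(j+1)\Gamma(n-j)}{\Gamma(n)},\qquad p=\frac{\mu}{n-1}\prod_{i=1}^{m-1}\Big(1-\frac\mu{\la_i}\Big)=b\,\frac{\sin\pi j}\pi,\label{defb}\\
\Lambda=-\frac{\mu}{n(n-1)}\sum_{k<m}C_kP_k(\mu),\qquad C_k=\frac{(\frac12-m)_k}{(1-m)_k(2-n)_k(\frac12)_k},\notag\\
q=\Lambda+p\,\xi(j)-b\sin^2\tfrac{\pi j}2,\qquad \xi(j)=\psi(m)-\psi(m-j)+\tfrac1n+\kappa.\label{defq}
\end{gather}
Let also $H(\mu)=\psi(\frac{n-j}2)+\psi(\frac{1+j}2)$. The partial fraction expansion of $\psi$ shows that $H$ is increasing on $(-n,\infty)$, and $H\sim\log\mu$ at infinity. The duplication and reflection formulas give
\begin{equation}\label{psi}
\psi(m-j)-\psi(m)+\frac\pi2\tan\frac{\pi j}2=\frac{H(\mu)-H(0)}2+\sum_{i\text{ odd},\,i<m}\frac{(n-1-2i)\mu}{\la_i(\la_i-\mu)} .
\end{equation}
In particular $q+\frac12pH$ is a polynomial of degree at most $m$, so that
\begin{equation}\label{asym}
q(\mu)\sim\frac{(-1)^m}{2(n-1)!}\,\mu^m\log\mu\qquad(\mu\to\infty).
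\end{equation}

\begin{proof}[Proof of Theorem \ref{main}(1)]
Let $L\phi=\mu\phi$ and $\|\phi\|=1$. The even and odd solutions of \eqref{ode} with value $1$ at $\tau=1$ are
\[y_e=y_e(0)\,{}_2F_1\big(-\tfrac j2,\tfrac{j+1-n}2;\tfrac12;\tau^2\big),\qquad y_o=y_o'(0)\,\tau\,{}_2F_1\big(\tfrac{1-j}2,\tfrac{j+2-n}2;\tfrac32;\tau^2\big).\]
Gauss's formula gives $y_e(0)y_o'(0)=nvb$. By \cite[15.8.10]{DLMF},
\begin{equation}\label{expy}
y_e=\sum_{k<m}\frac{(-\frac j2)_k(\frac{j+1-n}2)_k}{(1-m)_k\,k!}u^k+\frac v2\,p\,u^m\big(\log u+H+{\rm const}\big)+o(u^m),
\end{equation}
with a constant depending only on $n$. Also $y_o-y_e=O(u^m)$.

For $y=y_e$ or $y=y_o$, the family $\gamma+sy\phi$ is a formal solution of order $2$. Its volume form is unchanged to first order, so $v_n=v+O(s^2)$. By \eqref{AE} and the second variation formula for the Einstein-Hilbert functional,
\[A''=-\tfrac14s^2y'^2+O(s^3),\qquad \cE=-\tfrac14s^2\mu y^2+O(s^3).\]
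Clausen's identity \cite[16.12.2]{DLMF}, applied to the finite sum in \eqref{expy}, gives for $k<m$
\[(y^2)_k=\frac{(\frac12-m)_k}{k!\,(1-n)_k(1-m)_k}P_k,\qquad\text{that is,}\qquad\frac{(y^2)_k}{c_k(n-1-k)}=\frac{C_kP_k}{n-1}.\]
We now apply Lemma \ref{formula}, using \eqref{green} with $F=y$. There is no term of order $s$. Modulo $s^3$,
\[\cI-\cI_0=\frac v8\,p\,s^2,\qquad \frac\cQ n=\frac v8(\Lambda+R)s^2,\qquad R:=\frac1{nv}\FP\big[f^nuyy'\big]_{t=T}.\]

It remains to find the values $R_e,R_o$ of $R$ for $y_e,y_o$. Their difference is $1/nv$ times the constant Wronskian $f^nu(y_ey_o'-y_oy_e')$. Hence $R_o-R_e=b$. Since $uyy'=-\tau u\,\partial_u(y^2)$, formulas \eqref{FP} and \eqref{expy} show that $R_e+\frac12pH$ is a polynomial of degree at most $m$.

For an integer $0\leq j<m$, the solution with the parity of $j$ is a polynomial of degree $j$ in $\tau$, and its $R$ vanishes by \eqref{FP}. So $R_e[j]=-b\sin^2\frac{\pi j}2$ at these $m$ points. Also $R_e$ has zero derivative at $\mu=0$, because $f^nuy_ey_e'=\mu\int_0^tf^{n-2}+O(\mu^2)$. These $m+1$ conditions determine $R_e$, and \eqref{psi} gives
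\[R_e=p\big(\psi(m)-\psi(m-j)\big)-b\sin^2\tfrac{\pi j}2 .\]

Each end therefore contributes $\frac v8qs^2$ to $\cV_\Upsilon$ in the even case, and $\frac v8(q+b)s^2$ in the odd case. Orthogonal eigentensors give no cross terms in $A''$ or $\cE$, and the cross terms between $y_e$ and $y_o$ cancel between the two ends. The formula follows by density. Criticality in the directions that are not TT follows from the invariance under diffeomorphisms and conformal changes.
\end{proof}

\section{The sign of the Hessian}

The sum defining $\Lambda$ has terms of both signs, with large cancellations. We treat three ranges of $\mu$ separately. In this section $0\leq\kappa\leq\log2-\frac1n$.

\subsection{Small eigenvalues}

\begin{lem}\label{low}
Let $\mu^*=\infty$ if $n=4$, and $\mu^*=\la_2$ if $n\geq6$. Then $q(n-2)=0$, and $q>0$ on $(n-2,\mu^*)$. If $\kappa=0$, then $q(0)=0$ and $q<0$ on $(-n,n-2)\setminus\{0\}$. Moreover $\Lambda+p\xi\geq0$ for $0\leq j\leq1$.
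\end{lem}

\begin{proof}
Write $q=-p(\Phi-\kappa)$, where $\Phi$ is independent of $\kappa$. For $1\leq k<m$ put
\[e_k=\frac\mu{\la_k-\mu}\prod_{l=k+1}^{m-1}\frac{\la_l}{\la_l-\mu},\qquad \nu_k=|C_k|\prod_{l=1}^k\la_l=\prod_{l=1}^k\frac{2l(n+1-2l)}{(2l-1)(n-2l)}\geq1 .\]
We have two telescoping identities:
\[\prod_{l=1}^{m-1}\frac{\la_l}{\la_l-\mu}=1+\sum_ke_k,\qquad \frac\mu{\la_1-\mu}=\sum_ke_k\prod_{l=k+1}^{m-1}\Big(1-\frac{\la_1}{\la_l}\Big)=\sum_k\frac{k\,e_k}{n-2-k}.\]
The first one gives $\Lambda/p+\frac1n=\frac1n\sum_k(\nu_k-1)e_k$, which proves the last assertion. Inserting the second one in the term $i=1$ of \eqref{psi}, we find
\[\Phi=\frac{H(\mu)-H(0)}2+\sum_{i\text{ odd},\,3\leq i<m}\frac{(n-1-2i)\mu}{\la_i(\la_i-\mu)}+\frac1n\sum_k(\bar\nu_k-\nu_k)e_k,\]
where $\bar\nu_k=1+\frac{n(n-3)k}{(n-2)(n-2-k)}$.

We claim that $\nu_k\leq\bar\nu_k$. We have $\nu_1=\bar\nu_1$ and $\nu_{m-1}=n-1\leq n-\frac2{n-2}=\bar\nu_{m-1}$. The ratio $\nu_k/\bar\nu_k$ increases from $k$ to $k+1$ exactly when
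\[(n-3-k)\big((n-2)^2+(n^2-4n+2)k\big)-(n-2)(n-3)(2k+1)(n-2-2k)>0 .\]
This quadratic in $k$ vanishes at $k=0$ and has leading coefficient $3n^2-16n+22>0$. So the ratio is largest at an endpoint, which proves the claim.

Since $\nu_1=\bar\nu_1$, the function $\Phi$ is regular on $(-n,\mu^*)$. All its nonzero terms have the sign of $\mu$ there. For $\la_1\leq\mu<\mu^*$,
\[\Phi\geq\tfrac12\big(H(\la_1)-H(0)\big)=\log2-\tfrac12\big(\psi(m)-\psi(m-\tfrac12)\big)>\log2-\tfrac1n,\]
where we used $\psi'(x)<1/(x-\frac12)$. To conclude, note that $\la_1=n-2$, and that $p$ is positive on $(0,\la_1)$ and negative on $(-n,0)$ and $(\la_1,\mu^*)$.
\end{proof}

For $n=4$ this gives the whole answer: $q=\frac1{12}\mu(\mu-2)\big(H(\mu)-H(0)-2\kappa\big)$.

\subsection{A difference equation}
Put $J=j+1$, $K=n-J$ and $w(z)=(z-\frac12)/z^2$. For a function $F$ of $j$, define
\[\cD F=w(J)F[J]+w(K)F[j].\]
We claim that
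\begin{equation}\label{rec}
\cD\Lambda=\frac1{2JK}+\frac{n-1}n\,\frac{p[j]}{(m-J)K}.
\end{equation}
To see this, let $U_k=(k-m)(k+1-n)(k-\frac12)C_k(-j)_{k-1}(j+2-n)_{k-1}$, so that
\[U_{k+1}=(k+\tfrac12-m)C_k(-j)_k(j+2-n)_k .\]
The second expression also defines $U_m$. One checks directly that
\[U_k-U_{k+1}=C_k\Big(\frac{(K-1)(J-\frac12)}{2J}P_k[J]+\frac{j(K-\frac12)}{2K}P_k[j]\Big).\]
Summing over $k<m$ gives $\cD\Lambda=2(U_m-U_0)/(n(n-1))$. This is \eqref{rec}, since $U_0=-m(n-1)/(2JK)$ and $C_{m-1}=(-1)^{m-1}(n-1)/(n-2)!$.

\begin{lem}\label{mid}
If $n\geq8$, then $q[J]>0$ for $2\leq J\leq m-\frac12$.
\end{lem}

\begin{proof}
Let $\tilde q=\Lambda+p\xi$, so that $\tilde q\geq q$ for real $j$. From \eqref{rec}, $p[J]=-\frac JKp[j]$ and $\xi(J)-\xi(j)=\frac1{m-J}$, we get
\begin{equation}\label{rec2}
\cD\tilde q=\frac{1+\epsilon(j)}{2JK},\qquad \epsilon(j)=2p[j]\Big(\frac1n+\frac{m-J}K\xi(j)\Big).
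\end{equation}
For $0\leq j\leq m-\frac32$, put $z=1-j/(m-\frac12)$. Then $0<\xi\leq\log\frac2z$, hence $\frac{m-J}K\xi\leq\frac z{1+z}\log\frac2z\leq\frac12$. It follows that
\[|\epsilon(j)|\leq\tfrac54|p[j]|\leq\tfrac25\,b[j]\,|\sin\pi j| .\]

By Lemma \ref{low}, $\tilde q\geq0$ for $0\leq j<2$. Arguing by induction, we may take $1\leq j\leq m-\frac32$ and assume $\tilde q[j-1]\geq0$. Equation \eqref{rec2} at $j-1$ bounds $\tilde q[j]$ from above. Inserting this bound in \eqref{rec2} at $j$ gives
\[\frac{(2J-1)K}J\,q[J]\geq1+\epsilon(j)-r\big(1+\epsilon(j-1)\big)-(2j+1)b[j]\cos^2\tfrac{\pi j}2,\]
where $r=\varphi(j)/\varphi(K)$ and $\varphi(x)=x(x+1)/(2x-1)$. Since $r\,b[j-1]\leq4b[j]$, it suffices to prove that
\begin{equation}\label{goal}
r+b[j]\big((2j+1)\cos^2\tfrac{\pi j}2+2|\sin\pi j|\big)<1\qquad(1\leq j\leq m-\tfrac32).
\end{equation}

For $j=1+x$ with $0\leq x\leq\frac12$, we have $r\leq2/\varphi(\frac{11}2)<0.56$. Log-convexity of $b$ gives $b[j]\leq3^{-x}/7$. The parenthesis in \eqref{goal} is at most $(4+2\pi)x$. So the second term is less than $0.43$.

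For $j\geq\frac32$, the left side of \eqref{goal} is at most $r+(2j+3)b[j]$. This function is convex in $j$. Indeed, $\varphi(j)$ and $1/\varphi(K)$ are positive, increasing and convex in $j$, and $(2j+3)b[j]$ is log-convex. We only need to check the two endpoints.

At $j=\frac32$ the value decreases with $n$, and for $n=8$ it is $\frac{75}{143}+0.4555\ldots<1$. At $j=m-\frac32$ it is $\frac{70}{99}+0.2761\ldots<1$ if $m=4$. If $m\geq5$, then
\[r=\frac{m(m-\frac12)(m-\frac32)}{(m-2)(m+\frac12)(m+\frac32)}<1-\frac1m,\qquad n\,b[m-\tfrac32]<\frac1m .\]
The last inequality holds because $2m^2b[m-\frac32]$ is less than $\frac12$ for $m=5$ and decreases with $m$.
\end{proof}

\subsection{Large eigenvalues}
Let $G_x(\beta)=|\Gamma(x+\frac12+i\beta)/\Gamma(x+i\beta)|^2$ for $x\geq1$. The product formula for $\Gamma$ gives
\[\log\frac{G_x(\beta)}{G_x(0)}=\sum_{k\geq0}\int_{x+k}^{x+k+1/2}\frac{2\beta^2\,ds}{s(s^2+\beta^2)} .\]
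The integrand is decreasing and convex in $s$. Comparing each integral with half the integral over $[x+k,x+k+1]$, and over $[x+k-\frac14,x+k+\frac34]$, we get
\begin{equation}\label{G}
\sqrt{1+\beta^2/x^2}\leq G_x(\beta)/G_x(0)\leq\sqrt{1+\beta^2/(x-\tfrac14)^2}.
\end{equation}
Letting $\beta\to\infty$ also gives $G_x(0)\geq x-\frac14$.

\begin{lem}\label{high}
If $n\geq8$ and $4\mid n$, then $q[m-\frac12+i\alpha]>0$ for all $\alpha\geq0$.
\end{lem}

\begin{proof}
On this line $p=-b\cosh(\pi\alpha)/\pi<0$. Taking real parts in \eqref{defq},
\begin{equation}\label{qline}
q\geq\Lambda-\tfrac12b+|p|\big(\re\psi(\tfrac12+i\alpha)-\psi(m)-\log2\big).
\end{equation}
Let $F=\Lambda-\frac12b-\frac3{8(n+1)}$. We evaluate $\cD F$ at $J=m+i\beta$, where $K=\bar J$. Put $\Pi=\prod_{l=1}^{m-1}(l^2+\beta^2)/(n-1)!$. Since $m$ is even and at least $4$,
\[\cD\Lambda=\frac1{2|J|^2}+\frac{n-1}n\Pi,\qquad \cD1\leq\frac{n+1}{|J|^2},\qquad \cD b\leq\frac{2|\Gamma(J)|^2}{\Gamma(n)}\leq\frac{2\,m!^2}{(n-1)!\,|J|^2}<\frac1{4|J|^2}.\]
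Hence $\cD F\geq\frac{n-1}n\Pi$.

We recover $F$ from $\cD F$ by a contour integral. The function
\[\Theta[j]=\frac{\Gamma(j+1)^2\Gamma(n-j)^2}{\Gamma(n)\Gamma(j+\frac12)\Gamma(n-\frac12-j)}\]
satisfies $\Theta[m-\frac12+i\alpha]=b\,G_m(\alpha)$ and
\[w(J)\Theta[J]=w(K)\Theta[J-1]=\Pi\,\frac{\pi\beta}{\sinh\pi\beta}\,G_{m-1/2}(\beta).\]
In the strip $m-1\leq\re z\leq m$, the quotient $F[z]/\Theta[z]$ is holomorphic, and it is $O(e^{\pi|z|}/|z|)$ by Stirling's formula. Integrate it against $\pi/\sin\pi(z-j)$ along the boundary of the strip, with $j=m-\frac12+i\alpha$. This gives
\[F[j]=\Theta[j]\int_\rr\frac{\cD F}{2w(J)\Theta[J]}\,\frac{d\beta}{\cosh\pi(\beta-\alpha)}\geq|p|\,\frac{n-1}n\int_0^\infty\frac{G_m(\alpha)}{G_{m-1/2}(\beta)}\,\frac{\sigma(\beta)}\beta\,d\beta,\]
where $\sigma(\beta)=\frac12(\tanh\pi(\beta-\alpha)+\tanh\pi(\beta+\alpha))$.

Let $X$ be a random variable with density $\frac\pi2\cosh^{-2}\pi(x-\alpha)$. Then $\sigma$ is the distribution function of $|X|$. Moreover $\mathbb EX^2=\alpha^2+\frac1{12}$, and $\mathbb E\log|X|=\re\psi(\frac12+i\alpha)$ by the classical formula $\psi(\frac12+z)=\frac\pi2\int_\rr\log(z+ix)\cosh^{-2}(\pi x)\,dx$.

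Put $a=m-\frac34$ and $\varrho=\sqrt{1+\alpha^2/m^2}$. We have $G_m(0)G_{m-1/2}(0)=(m-\frac12)^2$ and $G_m(0)^2\geq m(m-\frac12)$. So \eqref{G} gives
\[\frac{n-1}n\,\frac{G_m(\alpha)}{G_{m-1/2}(\beta)}\geq\frac{\varrho\,a}{\sqrt{a^2+\beta^2}},\qquad\text{hence}\qquad F[j]\geq|p|\,\varrho\;\mathbb E\arsinh\frac a{|X|}.\]
Now $\arsinh(a/|x|)+\log|x|\geq\log2a$, and $\arsinh(a/|x|)$ is convex in $x^2$. Inequality \eqref{qline} and Jensen's inequality yield
\[q\geq\frac3{8(n+1)}+|p|\big(\mathcal G(\alpha)-d\big),\qquad \mathcal G(\alpha)=(\varrho-1)\arsinh\frac a{\sqrt{\alpha^2+1/12}},\quad d=\psi(m)-\log a .\]

From $\psi(m)<\log m-\frac1{2m}$ we get $d<0.34/m$. The function $\mathcal G$ is increasing: with $z=\sqrt{\alpha^2+1/12}$, both $(\varrho-1)/z$ and $z\arsinh(a/z)$ increase. If $\alpha^2\geq m/2$, it follows that
\[\mathcal G(\alpha)\geq\frac{0.24}m\arsinh(2.25)>\frac{0.37}m>d .\]
If $\alpha^2\leq m/2$, then
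\[|p|\leq\frac{\Gamma(m+\frac12)^2}{\pi\,\Gamma(n)}\cosh\big(\pi\sqrt{m/2}\big)<0.37,\]
because this bound equals $0.363\ldots$ for $m=4$ and decreases with $m$. So $|p|d<\frac1{6m}\leq\frac3{8(n+1)}$. In both cases $q>0$.
\end{proof}

\subsection{Local minima}

\begin{proof}[Proof of Theorem \ref{main}(2)--(4)]
If $4\mid n$, Lemmas \ref{low}, \ref{mid} and \ref{high} give $q>0$ on $(n-2,\infty)$. Together with Lemma \ref{low} and \eqref{asym}, this proves (4).

Under the assumptions of (2), the spectrum of $L$ is a discrete subset of $(n-2,\infty)$. By \eqref{asym}, the Hessian is bounded below by a positive multiple of $\|k\|_{H^m}^2$, where $k=(k_+,k_-)$. By Proposition \ref{fill} and interpolation, the remainder in Taylor's formula is at most
\[C\|k\|_{C^l}^3\leq C'\|k\|_{L^2}^{5/2}\|k\|_{C^{l'}}^{1/2}\]
for some $l'$. It is absorbed by the Hessian when $\|k\|_{C^{l'}}$ is small.

Since $\Ric_\gamma<0$, there are no conformal Killing fields. The slice theorem \cite{Eb} then shows that every metric near $\gamma$ can be brought to the form $\gamma+k$, with $k$ small and TT, by a diffeomorphism and a conformal change close to the identity. These operations, performed on either end, preserve $\cV_\Upsilon$ by the local uniqueness of the filling. This proves (2).

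For $k_+=0$ the Hessian is $\frac v8\langle(2q+b)(L)k_-,k_-\rangle$, and $2q+b>0$ on $[n-2,\infty)$. The same argument proves (3).
\end{proof}

\begin{rem}\label{ball}
Let $\gamma$ be complex hyperbolic. On Hermitian tensors, $L-2(n-1)$ is the Hodge Laplacian on $(1,1)$-forms. On skew-Hermitian tensors, $\mathring R=4(n-1)/(n+2)$, and the Bochner-Kodaira formula gives $\nabla^*\nabla\geq2(n-1)$. Thus $\mu_1\geq2(n-1)(n-2)/(n+2)$, which exceeds $n-2$ for $n>4$.
\end{rem}

\section{Hyperbolic manifolds and bending}

From now on $\gamma$ is hyperbolic and $\Upsilon$ is arbitrary. Recall that the tensors $\nabla^2F-F\gamma$ are Codazzi, and are orthogonal to TT tensors. If $\phi$ is a trace-free Codazzi tensor, its Newton tensor $T_2=\phi^2-\frac12|\phi|^2$ is divergence-free. We put $\theta=\int_N\tr\phi^3=\langle T_2,\phi\rangle$.

\subsection{The bending tensor}

\begin{lem}\label{bend}
Let $\Sigma\subset N$ be a closed embedded totally geodesic hypersurface. There is a trace-free Codazzi tensor $\phi$ with $\theta>0$, which is the TT part of the tangent vector to a path of locally conformally flat metrics through $\gamma$.
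\end{lem}

\begin{proof}
Let $\nu$ be a local unit normal and $\delta_\Sigma$ the area measure of $\Sigma$. Let $F=(\Delta+n)^{-1}\delta_\Sigma$. This function is positive, continuous, and smooth up to $\Sigma$ from each side. The distribution
\[\phi=\nabla^2F-F\gamma+\delta_\Sigma\,\nu\otimes\nu\]
is trace-free. It is Codazzi because $\Sigma$ is totally geodesic, and it is smooth by ellipticity. Its restriction to $T\Sigma$ is $\nabla_\Sigma^2F-F\gamma_\Sigma$. We have $T_2(\nu,\nu)=\sigma_2(\phi|_{T\Sigma})$. The Bochner formula on $\Sigma$ therefore gives
\[\theta=\int_\Sigma\sigma_2(\phi|_{T\Sigma})-\int_NF\tr T_2=\frac{n-2}2\Big(\int_\Sigma\big(|d_\Sigma F|^2+(n-1)F^2\big)+\int_NF|\phi|^2\Big)>0 .\]

In a collar of $\Sigma$ we have $\gamma=dr^2+\cosh^2(r)\gamma_\Sigma$. Let $\chi$ be an even bump function of $r$. The metrics $(1+s\chi)^2dr^2+\cosh^2(r)\gamma_\Sigma$ are conformal, in the collar, to the product of an interval and $\gamma_\Sigma$. So they are locally conformally flat. The field $\cosh r\,\partial_r$ is conformal. Hence, for a TT tensor $k$, the flux $\cosh r\int_{\Sigma_r}k(\partial_r,\partial_r)$ is independent of $r$. It follows that $\langle\chi\,dr^2,k\rangle$ is a fixed positive multiple of $\int_\Sigma k(\nu,\nu)=\langle\phi,k\rangle$. Rescaling $s$ concludes the proof.
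\end{proof}

\subsection{The third order term}
Let $\phi$ be trace-free and Codazzi, with $\|\phi\|=1$. For $\mu=n-2$ the odd solution of \eqref{ode} is $\tau$. The even solution $y$ is the Taylor polynomial of degree $m-1$ of $\tau=\sqrt{1-u}$:
\[y=-\sum_{i<m}\frac{c_iu^i}{2i-1},\qquad y'=\tau\sum_{i<m-1}c_iu^i .\]
Thus $y-\tau=O(u^m)$, and $y>\tau$ on $[0,1)$. We take the same metric $h^s$ on both ends, tangent to $2\phi$, and we write
\[\hh=\gamma\big((1+B)\cdot,(1+B)\cdot\big),\qquad B=sy\phi+s^2\beta+s^3\beta_3+\cdots,\]
with $B$ symmetric.

The connection $(1+B)^{-1}\nabla(1+B)$ is metric for $\hh$, with torsion $(1+B)^{-1}d^\nabla B$. If $B$ is Codazzi, it is the Levi-Civita connection, and $\Ric_{\hh}=(1+B)^{-2}-(1+B)^{-1}\tr(1+B)^{-1}$. Let $\mathcal R$ be the linearization of $B\mapsto\Ric_{\hh}$ at $0$. It equals $L$ on TT tensors, it preserves their orthogonal complement, and $\mathcal RZ=(n-2)Z+\tr Z$ for $Z$ Codazzi. The terms of order $s^2$ in \eqref{ein} read
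\begin{equation}\label{second}
\begin{gathered}
\tr\beta''=yy''|\phi|^2,\qquad \dv\beta'=d\tr\beta',\\
u\beta''+(n-2)\tau\beta'+\tau\tr\beta'-\mathcal R\beta=(uy'^2+y^2)\phi^2+(\tau yy'-y^2)|\phi|^2 .
\end{gathered}
\end{equation}

In general, the total scalar curvature of $\hh$ is $-2\int\sigma_{n-2}(1+B)$, plus a term quadratic in the torsion. Here the torsion is $O(s^2)$, and $[B,B']=O(s^3)$. So, modulo $s^5$,
\begin{equation}\label{AEB}
A''=\int_N\partial_r^2\big|_{r=0}\det(1+B+rB'),\qquad \cE=\sum_{i=2}^4(i-1)(2n-i-2)\int_N\sigma_i(B)-s^4\mathcal T(\beta).
\end{equation}
The quadratic form $\mathcal T$ depends only on $d^\nabla\beta$. Comparison with the second variation of $\cE$ shows that $\mathcal T(\beta)=\langle(L-n+2)\beta,\beta\rangle$ for $\beta$ TT. We write $F^{(i)}$ for the coefficient of $s^i$ in $F$.

\begin{prop}\label{cubic}
Choose $h^s$ so that $\langle\beta(1),\phi\rangle=-\theta/(n-2)$. Then $\cI(h^s)=\cI_0+O(s^4)$ and
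\[\cV(h^s,h^s)=-\frac{n-4}{3n}\,\theta s^3\int_0^\infty f^{n-2}y(y^2-\tau^2)\,dt+O(s^4).\]
\end{prop}

\begin{proof}
The terms of order $s^2$ vanish, since $p(n-2)=q(n-2)=0$. By \eqref{second}, the function $z=\langle\beta,\phi\rangle$ satisfies
\[uz''+(n-2)\tau z'-(n-2)z=\theta(uy'^2+y^2)=\theta+O(u^m).\]
Hence $z=-\theta/(n-2)+O(u^m)$. By \eqref{AEB},
\[\cE^{(3)}=-2(n-2)yz+\tfrac23(2n-5)\theta y^3,\qquad A''^{(3)}=-2y'z'+2\theta yy'^2 .\]
Then \eqref{green} gives
\[f^{n-2}(\cE+uA'')^{(3)}=\tfrac d{dt}\big[f^nuy'(\theta y^2-2z)\big]+\tfrac{n-4}3\,\theta f^{n-2}y^3 .\]
This has no constant term at infinity, because $f^{n-2}\tau^3$ has none. So $\cI^{(3)}=0$.

We now evaluate \eqref{defQ}. Modulo $u^m$ we have $\cE^{(3)}=2\theta\tau+\frac23(2n-5)\theta\tau^3$. Therefore
\[\frac{\cE_i^{(3)}}{c_i(n-1-i)}=\frac{4\theta}{(2i-1)(2i-3)},\]
and the first term of \eqref{defQ} equals $-\frac{n-1}{3(n-3)}c_{m-1}\theta$. The bracket above vanishes at $t=0$, and by \eqref{FP} its finite part is $-\frac{n-2}{n-3}c_{m-1}\theta$. Finally, $y\tau^2$ is a polynomial of degree $m$ in $u$ with leading coefficient $c_{m-1}/(n-3)$. Hence
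\[\FP\int_0^Tf^{n-2}y^3\,dt=\frac{c_{m-1}}{n-3}+\int_0^\infty f^{n-2}y(y^2-\tau^2)\,dt .\]
The three multiples of $c_{m-1}$ cancel in \eqref{defQ}. Lemma \ref{formula} with $k=2$ gives the result.
\end{proof}

\subsection{The fourth order term when $n=4$}
For $n=4$ the cubic term vanishes, and $y=1-u/2$. Let $Z$ be the tensor of the form $\nabla^2F-F\gamma$ with $\tr Z=|\phi|^2$. Then
\[\rho=\phi^2-\tfrac16|\phi|^2-\tfrac13Z=T_2+\tfrac13(\tr Z-Z)\]
is TT. Let $\rho=\sum_{\mu\geq2}\rho_\mu$ be its decomposition into eigentensors of $L$. Substitution shows that \eqref{second} is solved by
\[\beta=\sum_\mu\eta_\mu\rho_\mu+\zeta Z,\qquad \eta_\mu=-\frac1\mu+k_\mu u^2,\quad k_\mu=\frac3{4(\mu+4)},\qquad \zeta=\frac12-\frac u3+\frac{u^2}{24}.\]
We define $h^s$ by $B(1)=s\phi+s^2\beta(1)$. This choice satisfies the condition of Proposition \ref{cubic}.

\begin{prop}\label{quartic}
Let $n=4$, and suppose that $\phi$ is the TT part of the tangent vector to a path of locally conformally flat metrics through $\gamma$. Then $\cI(h^s)=\cI_0+O(s^5)$ and
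\[\cV(h^s,h^s)=-\frac{s^4}{20}\sum_\mu\frac{\mu-2}{\mu(\mu+4)}\|\rho_\mu\|^2+O(s^5).\]
The sum is strictly positive.
\end{prop}

\begin{proof}
We have a formal solution of order $3$. For it,
\[\det(1+B)=1+s^2\big(\tfrac u6-\tfrac{u^2}{12}\big)|\phi|^2+O(s^3).\]
Since $f^4(\frac u6-\frac{u^2}{12})$ has no constant term, $v_4(h^s)=v+O(s^3)$. So Lemma \ref{formula} applies with $k=3$.

\emph{Computation of the coefficient.} Put $\alpha_1=\int\sigma_4(\phi)$, $\alpha_2=2\int\sigma_2(Z)$ and $Y=\langle\beta_3,\phi\rangle$. Note that $Y_0=0$ and $\langle T_2,Z\rangle=-\alpha_2/3$. By \eqref{AEB}, $A''^{(4)}=-2y'Y'+a$ and $\cE^{(4)}=-4yY+e$, where
\begin{align*}
a&=12y^2y'^2\alpha_1+\big(\zeta'^2-\tfrac23y'^2\zeta-\tfrac43yy'\zeta'\big)\alpha_2+\sum\big(2y'^2\eta_\mu+4yy'\eta_\mu'-\eta_\mu'^2\big)\|\rho_\mu\|^2,\\
e&=6y^4\alpha_1+2\zeta(\zeta-y^2)\alpha_2+\sum\big(6y^2\eta_\mu-\mu\eta_\mu^2\big)\|\rho_\mu\|^2 .
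\end{align*}
The function $\omega=e+ua$ is a polynomial of degree $4$ in $u$, with the following coefficients:
\[\renewcommand{\arraystretch}{1.3}
\begin{array}{c|c|ccccc}
&a_0&\omega_0&\omega_1&\omega_2&\omega_3&\omega_4\\\hline
\alpha_1&12&6&0&-15&12&-\frac{21}8\\
\alpha_2&-\frac79&-\frac12&\frac29&\frac34&-\frac7{12}&\frac3{32}\\
\|\rho_\mu\|^2&-\frac2\mu&-\frac7\mu&\frac4\mu&\frac1{2\mu}-8k_\mu&20k_\mu-16k_\mu^2&(16-\mu)k_\mu^2-\frac{17}2k_\mu
\end{array}\]
By \eqref{green},
\[f^2(\cE+uA'')^{(4)}=f^2\omega-2\tfrac d{dt}(f^4uy'Y),\]
and $f^4uy'Y$ goes from $0$ at $t=0$ to $Y_1$ at infinity. By \eqref{coef}, $\cE_1=-2A''(1)$, which gives $Y_1=-\frac14(e_1+2a_0)$. The integrals of $u,u^2,u^3$ over $t>0$ are $1,\frac23,\frac8{15}$. Lemma \ref{formula} now gives
\[\cI^{(4)}=-\tfrac1{16}(\omega_0+2\omega_1),\qquad \cQ^{(4)}+\cI^{(4)}=-\tfrac14a_0-\tfrac12\big(\omega_2+\tfrac23\omega_3+\tfrac8{15}\omega_4\big).\]
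Using the table, we find
\begin{align}
\cI^{(4)}&=-\tfrac38\alpha_1+\tfrac1{288}\alpha_2-\sum\frac{\|\rho_\mu\|^2}{16\mu},\label{I4}\\
2\cV^{(4)}&=\tfrac65\alpha_1-\tfrac1{90}\alpha_2+\sum\Big(\frac1{4\mu}-\frac{k_\mu}5\Big)\|\rho_\mu\|^2=-\tfrac{16}5\cI^{(4)}-\sum\frac{\mu-2}{10\mu(\mu+4)}\|\rho_\mu\|^2.\notag
\end{align}

\emph{Vanishing of $\cI^{(4)}$.} We have $4v_4=\sigma_2({\rm Schouten})$. By the Gauss-Bonnet formula, $\cI=\cI_0-\frac1{64}\int|W|^2$, where $W$ is the Weyl tensor. So $\cI^{(4)}\leq0$ and $\Hess_\gamma\cI\leq0$. The gradient of $\cI$ is a multiple of the obstruction tensor \cite{GH}. It is $O(s^3)$ at $h^s$, since our formal solution has no logarithmic term.

After reparametrization, diffeomorphisms and conformal changes, the conformally flat path has the form $h^s+s^2k+O(s^3)$. On this path $\cI=\cI_0$. Taylor's formula at $h^s$ gives $\cI^{(4)}+\frac12\Hess_\gamma\cI(k,k)=0$, and therefore $\cI^{(4)}=0$.

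\emph{Positivity of the sum.} Suppose that the sum vanishes, so that $L\rho=2\rho$. We have $8\alpha_1=\int(|\phi|^4-2\tr\phi^4)$ and $\|\rho\|^2-\frac19\alpha_2=\int(\tr\phi^4-\frac13|\phi|^4)$. Then \eqref{I4} becomes
\[\int_N\big(\tfrac7{12}|\phi|^4-\tr\phi^4\big)=0 .\]
For a trace-free symmetric $4\times4$ matrix the integrand is non-negative, and it vanishes only if there is a triple eigenvalue. So on some open set $\phi=\ell\,(4E\otimes E-\gamma)$, with $\ell\neq0$ and $E$ a unit vector field.

The Codazzi equation gives $\nabla_EE=0$, and for $X\perp E$ it gives $X\ell=0$ and $\nabla_XE=-\frac{E\ell}{4\ell}X$. Thus $V=|\ell|^{-1/4}E$ satisfies $\nabla V=F\,{\rm Id}$ for some function $F$. In curvature $-1$ this forces $V=\nabla F$ and $\nabla^2F=F\gamma$. So $F$ extends to the universal cover $\mathbb H^4$ as a nonzero linear function on the hyperboloid, and $|dF|$ is unbounded.

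Since $\phi$ is real analytic, $|\phi|^2|dF|^8$ is a nonzero constant on all of $\mathbb H^4$. Hence $|\phi|$ is positive everywhere and has infimum zero. This contradicts the compactness of $N$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{saddle}]
Let $\phi$ be given by Lemma \ref{bend}, rescaled to have norm $1$. Since $(q+b)(n-2)=1/(n-1)>0$, Theorem \ref{main}(1) shows that $\cV_\Upsilon(\gamma+s\phi,\gamma-s\phi)>\cV_\Upsilon(\gamma,\gamma)$ for small $s\neq0$.

For small $s>0$ we also have $\cV_\Upsilon(h^s,h^s)<\cV_\Upsilon(\gamma,\gamma)$. This follows from Proposition \ref{cubic} and $\theta>0$ if $n\geq6$, and from Proposition \ref{quartic} if $n=4$. In both cases the variation of $\cI$ is of higher order than that of $\cV$, so $\Upsilon$ plays no role.
\end{proof}

\end{document}
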